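\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemdef}[thm]{Lemma and Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Integrability and Convergence of Isothermic Checkerboard Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

Dellinger proved that isothermic checkerboard patterns are preserved by Möbius transformations and by dualization. We show that they also have Calapso and Darboux transformations, which satisfy Bianchi's permutability theorem in all orders. Darboux transformations commute with Calapso transformations and with dualization, and an orthogonal pattern has a Darboux partner if and only if it is isothermic. These results hold in every dimension and allow vertices of any valence.

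We further prove that every smooth isothermic parametrization of a simply connected domain is approximated on compact sets by isothermic checkerboard patterns. The error has the optimal order $\eps^2$, and the dual, the Calapso transforms and the Darboux transforms converge at the same rate.

\section{Introduction}

The edge midpoints of a quadrilateral net form a checkerboard pattern \cite{PJWP}. Dellinger \cite{D} calls such a pattern isothermic if it is principal and has equal Laplace invariants. His main result says that this class is closed under dualization and under Möbius transformations, which act on the orthogonal sphere congruences of Techter \cite{T}. Affolter and Techter study principal patterns under the name of principal binets. They established Lie invariance \cite{AT1} and multi-dimensional consistency \cite{AT2}, which yields Ribaucour transformations. Work on Koenigs binets, including their duals and consistency, has been announced \cite{ADT}.

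Smooth isothermic surfaces have much more structure. They carry a pencil of flat connections, and from it come the transformations of Calapso and Darboux \cite{B,HJ}. The same is true of the circular isothermic nets of Bobenko and Pinkall \cite{BP,HHP,HJ}. There the theory rests on cross ratios of concircular vertices, which a checkerboard pattern does not provide. To our knowledge, neither transformation has been constructed for isothermic checkerboard patterns, and it has not been shown that these patterns approximate general isothermic surfaces.

We settle both points. The idea is to treat one half of the spheres as points and the other half as hyperplanes, and to look for connections in the special linear group instead of the Möbius group. This gives flat connections and Calapso transformations (Theorem \ref{calapso}), a characterization of isothermic patterns by Darboux pairs (Theorem \ref{darboux}), and the permutability theorems (Theorems \ref{bianchi} and \ref{commute}).

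The Möbius group reappears in the smooth limit. Theorem \ref{approx} approximates a given isothermic surface and its transforms to second order. For comparison, Bücking and Matthes \cite{BM} approximate real analytic surfaces near an initial curve by circular isothermic nets, with an error of first order. We need neither analyticity nor a small domain.

\section{Checkerboard patterns}

\subsection{Preliminaries}

A \emph{quad-graph} $\G$ is a locally finite regular cell decomposition of the oriented plane, or of a closed disc, into quadrilaterals. We color its vertices alternately black and white and denote them by $b$ and $w$. Edges point from black to white. An interior edge has a right face $q$ and a left face $q'$. For a function $h$ on faces we write $h=h(q)$, $h'=h(q')$ and $\Delta h=h'-h$. A function on interior edges is \emph{closed} if its sum around each interior vertex is zero. This holds exactly if it equals $\Delta h$ for some \emph{potential} $h$. \emph{Generic} means outside a countable union of proper algebraic subsets.

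A \emph{control net} $f$ maps the vertices to $\R^n$, $n\ge2$. Let $\delta_\bullet f$ and $\delta_\circ f$ be its differences along the black and the white diagonal of a face. The net and its checkerboard pattern are \emph{orthogonal} if $\delta_\bullet f\perp\delta_\circ f$ on all faces. This is the closing condition for a function $\rho$ with
\[
\rho_b+\rho_w=\ip{f_b}{f_w}\qquad\text{on all edges.}
\]
The spheres with centers $f$ and squared radii $|f|^2-2\rho\in\R$ then meet orthogonally along edges. They form a \emph{Möbius representation} of $f$ \cite{T,D}.

For a column $F=(a,p^T,c)^T\in\R\times\R^n\times\R$ let $F^\flat$ be the row $(c,p^T,a)$. Then $F^\flat\tilde F$ is the Minkowski product of Möbius geometry. We represent black spheres by columns and white spheres by rows:
\begin{equation}\label{lift}
X_b=(1,f_b^T,-\rho_b)^T,\qquad Y_w=(-\rho_w,f_w^T,1).
\end{equation}
With $\e=(0,\dots,0,1)^T$ we have $\e^\flat X_b=Y_w\e=1$.

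\begin{defi}
An \emph{orthogonal congruence} $s=(X,Y)$ consists of nonzero columns $X_b$ and rows $Y_w$ of length $n+2$, each given up to scale, with $Y_wX_b=0$ on all edges. Centers at infinity are allowed. A \emph{weight} is a nowhere vanishing function $k$ on interior edges such that
\[
\sum_{b\sim w}k_{bw}X_b=0,\qquad\sum_{w\sim b}k_{bw}Y_w=0
\]
at all interior vertices $w$ and $b$, respectively. We call $s$ \emph{isothermic} if it has a weight.
\end{defi}

Equivalently, the matrix valued function
\[
\eta_{bw}=k_{bw}X_bY_w
\]
is closed. We denote a potential of $\eta$ by $\Lambda$. If $X$ or $Y$ is rescaled, we rescale $k$ so that $\eta$ stays the same. Vertex indices are omitted when an edge is fixed.

\subsection{Weights and Laplace invariants}

The next theorem shows that our definition extends that of \cite{D}. As proposed there, we count every conjugate pattern with equal Laplace invariants as Koenigs.

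\begin{thm}\label{equiv}
For an orthogonal net $f$ the following are equivalent.
\begin{enumerate}
\item[(a)] One, and then every, Möbius representation of $f$ has a weight.
\item[(b)] There are a \emph{dual net} $f^*$ and a nowhere vanishing function $\lambda$ on faces, with different values on adjacent faces, such that $\delta_\bullet f^*=\lambda\,\delta_\bullet f$ and $\delta_\circ f^*=-\lambda\,\delta_\circ f$.
\end{enumerate}
If $\G=\Z^2$ and no three neighbors of a vertex are collinear, they are also equivalent to:
\begin{enumerate}
\item[(c)] The four neighbors of each vertex are coplanar, and the two Laplace invariants of each face agree.
\end{enumerate}
\end{thm}

\begin{proof}
For the representatives \eqref{lift}, the equations of a weight reduce to
\begin{equation}\label{affine}
\sum_{j\sim i}k_{ij}(1,f_j)=0\qquad\text{at every interior vertex }i.
\end{equation}
Indeed, \eqref{affine} makes $\sum_bk_{bw}X_b$ a multiple of $\e$ that is annihilated by $Y_w$, hence zero. The same argument applies to the rows. In particular the choice of $\rho$ is irrelevant.

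Assume (a). Choose the constant in $\Lambda$ so that $\lambda=\e^\flat\Lambda\e$ has no zeros. We have $\Delta\lambda=k$, so the vectors
\begin{equation}\label{dual}
\lambda X_b-\Lambda\e,\qquad \e^\flat\Lambda-\lambda Y_w
\end{equation}
are the same for all faces at $b$ and $w$, respectively. Their middle $n$ coordinates form a dual net. Conversely, assume (b) and put $k=\Delta\lambda$. The neighbors of an interior vertex form a closed polygon in $f^*$. Summation by parts turns this into \eqref{affine}.

Either of (a) and (c) gives a relation $\sum_{j\sim i}a_{ij}(1,f_j)=0$ at each vertex $i$. It is unique up to scale and its coefficients are nonzero. Let $(i,j,l,m)$ be a face. The line $f_jf_m$ meets the line through the other two neighbors of $i$ in the point $p_i=[a_{ij}(1,f_j)+a_{im}(1,f_m)]$. Define $p_j,p_l,p_m$ likewise. The Laplace invariants of \cite{D} are the cross ratios
\[
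\operatorname{cr}(f_j,f_m,p_i,p_l)=\frac{a_{im}a_{lj}}{a_{ij}a_{lm}},\qquad
\operatorname{cr}(f_i,f_l,p_j,p_m)=\frac{a_{jl}a_{mi}}{a_{ji}a_{ml}}.
\]
They agree exactly if the product of the quotients $a_{ij}/a_{ji}$ around the face is $1$. This holds on all faces exactly if the relations can be rescaled so that $a_{ij}=a_{ji}$, which is \eqref{affine}.
\end{proof}

Condition (b) is symmetric in $f$ and $f^*$, so duals are isothermic. Möbius invariance is the case $C\in O(n+1,1)$ of the following immediate consequence of the definition.

\begin{cor}\label{proj}
For every $C\in GL(n+2,\R)$, the map $(X,Y)\mapsto(CX,YC^{-1})$ preserves orthogonal congruences and their weights.
\end{cor}

\begin{rem}
Theorem \ref{equiv} recasts results of \cite{D} in the language of vector-relation configurations \cite{AGPR}; see also \cite{ADT}. Closed forms built from the kernel and the cokernel of a weighted adjacency matrix are familiar from the dimer model \cite{KLRR}. Points and hyperplanes on bipartite graphs, non-incident along edges, are studied in \cite{IP}.
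\end{rem}

\section{Calapso transformations}

For any function $k$ on interior edges we have $\eta^2=0$. Thus $\Gamma^t=1+t\eta$ has determinant one and inverse $1-t\eta$. We regard it as a connection that transports vectors from the right face of an edge to the left one.

\begin{thm}\label{calapso}
Let $s$ be an orthogonal congruence and let $k$ be nowhere zero.
\begin{enumerate}
\item[(a)] If $k$ is a weight, then $\Gamma^t$ is flat for all $t\in\R$. If $\Gamma^t$ is flat for one $t\ne0$, then $k$ is a weight.
\item[(b)] Let $k$ be a weight and let $E$ be an invertible solution of $E'=\Gamma^tE$. Then
\[
X_b^t=E(q)^{-1}X_b,\qquad Y_w^t=Y_wE(q)
\]
do not depend on the face $q$ at the vertex. They form an isothermic congruence $s^t$ with the same weight $k$, the \emph{Calapso transform} of $s$. Up to the action of Corollary \ref{proj} we have $(s^t)^{t_1}=s^{t+t_1}$.
\end{enumerate}
\end{thm}

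\begin{proof}
The product of the matrices $\eta$ of two edges with a common vertex contains a factor $Y_wX_b=0$. So the holonomy around an interior vertex is $1\pm t\sum\eta$. This proves (a).

Fix a face $q_0$ at $b$. On every face at $b$ we have $E=(1+X_b\zeta)E(q_0)$, where $\zeta$ is a row with $\zeta X_b=0$. Hence $E^{-1}X_b$ is constant on these faces, and so is $Y_wE$ for every neighbor $w$ of $b$. The corresponding statements hold at white vertices. Thus $s^t$ is well defined, and
\[
\sum_{w\sim b} k_{bw}Y_w^t=\Big(\sum_{w\sim b}k_{bw}Y_w\Big)E(q_0)=0 .
\]
The relations for $X^t$ follow in the same way. Evaluation on a common face gives $Y^t_wX^t_b=0$. The last claim follows from
\begin{equation}\label{shift}
(E')^{-1}\Gamma^{t+t_1}E=1+t_1kX^tY^t .\qedhere
\end{equation}
\end{proof}

\section{Darboux transformations}

\subsection{Characterization by Darboux pairs}

An \emph{elation} is a map $1-N$, where $N$ has rank one and $N^2=0$. We ask that corresponding faces of two congruences be related by an elation. No weights enter this definition.

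\begin{defi}\label{pair}
Two orthogonal congruences $s,\hat s$ form a \emph{Darboux pair} if each face has an elation $1-N$ such that, at its four vertices,
\[
[\hat X_b]=[(1-N)X_b],\qquad[\hat Y_w]=[Y_w(1+N)],\qquad NX_b\ne0,\qquad Y_wN\neq0,
\]
and adjacent faces have different elations.
\end{defi}

The four black vectors of two corresponding faces span at most three dimensions, as do the four white ones. So corresponding diagonals of the control nets are coplanar, as one expects of a Ribaucour transformation.

Our main tool is a version, for weighted bipartite graphs, of the vectorial fundamental transformation of conjugate nets \cite{DSM}.

\begin{lemdef}\label{pivot}
Let $A$ be a matrix function on faces with $\Delta A=k\,\mathbf x_b\mathbf y_w$, for columns $\mathbf x=(x_i)$ on black and rows $\mathbf y=(y_j)$ on white vertices. Suppose that $\tau=A_{11}$ has no zeros. The \emph{pivot} at this entry is given, for $i,j\neq1$, by
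\begin{gather*}
\hat A_{11}=-\frac1\tau,\qquad\hat A_{1j}=\frac{A_{1j}}\tau,\qquad\hat A_{i1}=\frac{A_{i1}}\tau,\qquad\hat A_{ij}=A_{ij}-\frac{A_{i1}A_{1j}}\tau,\qquad \hat k=\frac k{\tau\tau'},\\
\hat x_1=x_1,\qquad\hat x_i=\tau x_i-A_{i1}x_1,\qquad\hat y_1=y_1,\qquad\hat y_j=\tau y_j-y_1A_{1j}.
\end{gather*}
The vectors $\hat{\mathbf x},\hat{\mathbf y}$ do not depend on the face at the vertex, and $\Delta\hat A=\hat k\,\hat{\mathbf x}\hat{\mathbf y}$. Pivots at different diagonal entries commute whenever both orders are defined.
\end{lemdef}

\begin{proof}
Across an edge at $b$, the value of $\hat x_i$ changes by $kx_1y_1x_i-kx_iy_1x_1=0$, and likewise for $\hat y_j$. The quotient rule gives $\Delta\hat A_{11}=\hat kx_1y_1$, $\Delta\hat A_{1j}=\hat kx_1\hat y_j$ and $\Delta\hat A_{i1}=\hat k\hat x_iy_1$. Then
\[
\Delta\hat A_{ij}=kx_iy_j-kx_iy_1\hat A_{1j}-A_{i1}'\Delta\hat A_{1j}=\hat k(\tau'x_i-A_{i1}'x_1)\hat y_j=\hat k\hat x_i\hat y_j .
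\]
The substitution $(\hat u_1,\hat v_1)=(v_1,-u_1)$ turns the affine relation $\mathbf v=A\mathbf u+\mathbf x$ into $\hat{\mathbf v}=\hat A\hat{\mathbf u}+\hat{\mathbf x}/\tau$. Such substitutions at different indices commute. The product of the two pivot entries is the same $2\times2$ minor in either order. This proves the last claim for $A$, $k$ and $\mathbf x$, and transposition proves it for $\mathbf y$.
\end{proof}

\begin{defi}\label{data}
Let $s$ have weight $k$, let $\mu_1,\dots,\mu_r$ be distinct nonzero numbers, and put $m_i=1/\mu_i$. A \emph{Darboux datum} of size $r$ consists of a column $x=(x_i)$ on black vertices, a row $y=(y_j)$ on white vertices, and a matrix function on faces
\[
A=\begin{pmatrix}\Lambda&\Phi\\ \Psi&\Omega\end{pmatrix}\quad\text{with}\quad\Delta A=k\begin{pmatrix}X\\x\end{pmatrix}\begin{pmatrix}Y&y\end{pmatrix}.
\]
On every face and at its vertices, the columns $\phi_j$ of $\Phi$ and the rows $\psi_i$ of $\Psi$ are required to satisfy
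\begin{equation}\label{con}
Y\phi_j=m_jy_j,\qquad\psi_iX=-m_ix_i,\qquad\psi_i\phi_j=(m_j-m_i)\Omega_{ij}.
\end{equation}
For $r=1$ we drop the index and write $\tau=\Omega$. Such a datum is \emph{regular} if $x$, $y$ and $\tau$ have no zeros.
\end{defi}

\begin{lem}\label{exist}
Fix $\Lambda$ and $\mu\neq0$. Any values $\phi,\psi,\tau$ on one face with $\psi\phi=0$ extend uniquely to a datum of size one. It is regular for generic initial values. Any $r$ such data with distinct parameters combine to a unique datum of size $r$.
\end{lem}

\begin{proof}
The equations force $\phi'=\Gamma^\mu\phi$ and $\psi'=\psi(\Gamma^\mu)^{-1}$. These are solvable by Theorem \ref{calapso}, and they preserve $\psi\phi=0$. The numbers $y=\mu Y\phi$ and $x=-\mu\psi X$ do not depend on the face at the vertex, and $\Delta\phi=kXy$, $\Delta\psi=kxY$. Summing around $b$ and $w$ gives $\sum_wk_{bw}y_w=0$ and $\sum_bk_{bw}x_b=0$. Hence $kxy$ is closed and $\tau$ exists.

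Each condition $y_w\neq0$ excludes a hyperplane of initial values $\phi$. Once these hold, $\phi$ is not a multiple of $X_b$ on any face at $b$. So $x_b\ne0$ excludes a proper subspace of the admissible $\psi$. Finally each face excludes one initial value of $\tau$.

For $i\ne j$, define $\Omega_{ij}$ by \eqref{con}. This is a potential of $kx_iy_j$, because
\[
\Delta(\psi_i\phi_j)=(\Delta\psi_i)\phi_j'+\psi_i\Delta\phi_j=(m_j-m_i)kx_iy_j.\qedhere
\]
\end{proof}

\begin{thm}\label{darboux}
An orthogonal congruence is isothermic if and only if it belongs to a Darboux pair. More precisely:
\begin{enumerate}
\item[(a)] For a regular datum with parameter $\mu$, the \emph{Darboux transform}
\[
\hat X=\tau X-\phi x,\qquad\hat Y=\tau Y-y\psi
\]
is isothermic with weight $k/(\tau\tau')$. It forms a Darboux pair with $s$, where $N=-\mu\phi\psi/\tau$.
\item[(b)] Both members of any Darboux pair are isothermic, and the pair arises from (a) for a suitable weight.
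\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{con} we have $\hat Y\hat X=0$ and $\hat YX=-Y\hat X=mxy\neq0$ on every edge. So $\hat s$ is an orthogonal congruence, and $X,\hat X$ are linearly independent. By Lemma \ref{pivot}, $\hat\eta=\hat k\hat X\hat Y$ has the potential $\Lambda-\phi\psi/\tau=\Lambda+N/\mu$. Hence $\hat k$ is a weight and $\Delta N=\mu(\hat\eta-\eta)\ne0$. The remaining conditions follow from $NX=\phi x/\tau$ and $YN=-y\psi/\tau$.

(b) Fix an interior edge and put $\alpha=Y\hat X$, $\beta=\hat YX$. On its right face write $NX=X-c\hat X$ and $YN=d\hat Y-Y$. Since $N$ has rank one and $NX$, $YN$ are nonzero, we have $0\ne YNX=-c\alpha=d\beta$ and
\begin{equation}\label{N}
N=\frac{(NX)(YN)}{YNX}=\frac{X\hat Y}\beta-\frac{\hat XY}\alpha+\frac{XY}{c\alpha}-\frac{c\,\hat X\hat Y}\beta .
\end{equation}
The same holds on the left face with $c',d'$, and $c'\ne c$ because $N'\ne N$. Therefore
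\[
\Delta N=\hat k\hat X\hat Y-kXY,\qquad k=-\frac{1/c'-1/c}\alpha\ne0,\qquad\hat k=-\frac{c'-c}\beta\neq0 .
\]
The sum around an interior black vertex reads $\hat X\sum\hat k\hat Y=X\sum kY$. As $X,\hat X$ are independent, both sums vanish. White vertices are analogous. Thus $k$ and $\hat k$ are weights.

Take a datum for $k$ with $\mu=1$ such that $\tau\neq0$ and $N=-\phi\psi/\tau$ on one face. Suppose that this holds on the right face of an edge. Then $\tau'/\tau=1+kYNX=c/c'\neq0$, and
\[
M:=-\phi'\psi'/\tau'=\tfrac{c'}c(1+\eta)N(1-\eta)
\]
satisfies $MX=X-c'\hat X=N'X$ and $YM=d'\hat Y-Y=YN'$. The first equality in \eqref{N} gives $M=N'$. Crossing an edge from left to right only changes the sign of $k$. So $N=-\phi\psi/\tau$ everywhere, the datum is regular, and its transform is $\hat s$.

The first sentence of the theorem follows from (a), (b) and Lemma \ref{exist}.
\end{proof}

\begin{rem}
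For fixed $\mu$ the transform is determined by the elation on one face, which has $2n+2$ parameters. As the constant in $\tau$ tends to infinity, $\hat s$ tends to $s$ at each vertex. Hence finiteness of the centers and the non-collinearity assumption of Theorem \ref{equiv} pass to generic Darboux transforms.
\end{rem}

\subsection{Permutability}

For $I\subset\{1,\dots,r\}$, a subscript $I$ selects the corresponding rows or columns of a datum. In particular $\Omega_I$ is a principal submatrix.

\begin{thm}[Bianchi permutability]\label{bianchi}
Combine $r$ regular data with distinct parameters. Assume that
\[
\det\Omega_I,\qquad x_j-\Omega_{jI}\Omega_I^{-1}x_I,\qquad y_j-y_I\Omega_I^{-1}\Omega_{Ij}\qquad(j\notin I)
\]
have no zeros. This holds for generic initial values of $\Omega_{11},\dots,\Omega_{rr}$. Then
\[
X^I=\det\Omega_I\,(X-\Phi_I\Omega_I^{-1}x_I),\qquad Y^I=\det\Omega_I\,(Y-y_I\Omega_I^{-1}\Psi_I)
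\]
define $2^r$ isothermic congruences $s^I$ with weights $k/(\det\Omega_I\det\Omega_I')$. The $s^{\{j\}}$ are the given transforms of $s$. For $j\notin I$, the congruence $s^{I\cup\{j\}}$ is a Darboux transform of $s^I$ with parameter $\mu_j$.
\end{thm}

\begin{proof}
Pivot at $\tau=\Omega_{11}$. For $i,j\ne1$ we get $\hat\phi_j=\phi_j-\phi_1\Omega_{1j}/\tau$ and $\hat\psi_i=\psi_i-\Omega_{i1}\psi_1/\tau$. Using \eqref{con}, including $\psi_1\phi_1=0$, we compute
\begin{align}
\hat Y\hat\phi_j&=m_j\tau y_j-m_1y_1\Omega_{1j}-(m_j-m_1)y_1\Omega_{1j}=m_j\hat y_j,\label{col}\\
\hat\psi_i\hat X&=-m_i\tau x_i-(m_1-m_i)\Omega_{i1}x_1+m_1\Omega_{i1}x_1=-m_i\hat x_i,\notag\\
\hat\psi_i\hat\phi_j&=(m_j-m_i)\Omega_{ij}-\big((m_1-m_i)+(m_j-m_1)\big)\Omega_{i1}\Omega_{1j}/\tau=(m_j-m_i)\hat\Omega_{ij}.\notag
\end{align}
By Lemma \ref{pivot}, deleting the pivot row and column therefore leaves a datum of size $r-1$ for $s^{\{1\}}$. We may repeat this step. Eliminating the indices of $I$ in any order produces the Schur complement with respect to $\Omega_I$, and the pivot entries multiply to $\det\Omega_I$. This gives the formulas. The assumption says that each step is regular.

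The quantities in the assumption are rational functions of the constants in the $\Omega_{ii}$. As these constants tend to infinity, the first is unbounded for $I\neq\emptyset$, and the others tend to $x_j$ and $y_j$. So none of them vanishes identically.
\end{proof}

\begin{thm}\label{commute}
Let $\hat s$ be a Darboux transform of $s$ with parameter $\mu$.
\begin{enumerate}
\item[(a)] For $t\ne\mu$, a suitable Calapso transform $\hat s^t$ is a Darboux transform of $s^t$ with parameter $\mu-t$.
\item[(b)] Let $s$ have finite centers $f$, and let the constants in $\lambda$ and $\tau$ be generic. Then $f^*$ and a dual of the control net of $\hat s$ have Möbius representations that form a Darboux pair.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume $t\neq0$. Append the columns of $E$ to the datum as additional $\phi_j$, with $m_j=1/t$ and with $y_j,\Omega_{1j}$ defined by \eqref{con}. Lemma \ref{pivot} and \eqref{col} need no additional rows. They show that $\hat E=(1+\frac t{\mu-t}N)E$ solves $\hat E'=(1+t\hat\eta)\hat E$. With $\gamma=\mu/(\mu-t)$ we obtain
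\[
\hat E^{-1}\hat X=\tau X^t-\gamma E^{-1}\phi\,x,\qquad\hat Y\hat E=\tau Y^t-y\,\gamma\psi E .
\]
By \eqref{shift}, $(\gamma E^{-1}\phi,\gamma\psi E,\tau)$ is a datum for $s^t$ with parameter $\mu-t$ and the same $x,y$.

(b) Use the representatives \eqref{lift}. Delete from $A$ the row belonging to $\rho_b$ and the column belonging to $\rho_w$. After reordering,
\[
\Delta A=k\,(1,f_b^T,x)^T(1,f_w^T,y).
\]
Label the three blocks $0,f,1$, so that $A_{00}=\lambda$ and $A_{11}=\tau$. Put $h_b=A_{01}f_b-A_{f1}$ and $h_w=A_{10}f_w-A_{1f}^T$. We claim that a potential of this form comes from a datum exactly if, on every face and for its vertices $b,w$,
\begin{equation}\label{euc}
m\,\delta_\circ y=-\ip{\delta_\circ f}{h_b},\qquad m\,\delta_\bullet x=\ip{\delta_\bullet f}{h_w},\qquad\ip{h_b}{h_w}=m(A_{01}x_b-A_{10}y_w).
\end{equation}
Indeed, if $\phi^\infty$ and $\psi^\infty$ denote the deleted entries of $\phi$ and $\psi$, then
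\[
Y_w\phi=\phi^\infty+\rho_bA_{01}-\ip{f_w}{h_b},\qquad\psi X_b=\psi^\infty+\rho_wA_{10}-\ip{f_b}{h_w}.
\]
So the first two conditions say that these entries can be chosen on each face with $Y\phi=my$ and $\psi X=-mx$. Then $\Delta\phi-kXy$ is a multiple of $\e$ annihilated by $Y$, hence zero. Likewise $\Delta\psi=kxY$. The third condition means $\psi\phi=0$, because $(\psi-A_{10}Y_w)(\phi-A_{01}X_b)=\ip{h_w}{h_b}$. This proves the claim.

Now pivot at $A_{00}$ and mark the result by a tilde. By \eqref{dual}, the net $\tilde f$ equals $f^*$ on black and $-f^*$ on white vertices. It is orthogonal, and $\tilde k$ is a weight by Lemma \ref{pivot} and \eqref{affine}. The pivot multiplies the diagonal differences of $f,x,y$ by $\lambda$. It leaves $h_b$, $h_w$ and $A_{01}x-A_{10}y$ unchanged. So \eqref{euc} persists, and a further pivot at $\tilde A_{11}$ is a Darboux transformation of $\tilde f$.

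By Lemma \ref{pivot} we get the same net by pivoting first at $A_{11}$, which gives $\hat s$, and then at $\hat A_{00}$. After normalization as in \eqref{lift}, this is a dual of the control net of $\hat s$ with its white vertices negated. Applying $C=\operatorname{diag}(1,\dots,1,-1)$ to both members of the new pair negates the white centers, and it preserves Darboux pairs.

These steps require that $\lambda$, $\tau$, $\lambda\tau-A_{01}A_{10}$, $\lambda x-A_{10}$, $\lambda y-A_{01}$, $\tau-A_{01}x$ and $\tau-A_{10}y$ have no zeros. Each is a nonzero polynomial in the two constants.
\end{proof}

\section{Approximation of smooth isothermic surfaces}

Let $U\subset\R^2$ be a simply connected domain and let $g:U\to\R^n$ be a $C^\infty$ conformal curvature line parametrization. Thus $g_u=e^\omega P$ and $g_v=e^\omega Q$ with orthonormal $P,Q$, and
\begin{equation}\label{smooth}
P_v=\omega_uQ,\qquad Q_u=\omega_vP .
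\end{equation}
We recall the classical transformations \cite{B,HJ}. The dual is given by $dg^*=e^{-\omega}(P\,du-Q\,dv)$. Put $F=(1,g^T,-|g|^2/2)^T$, $G=e^{-\omega}F$ and
\[
\eta_0=(GG_u^\flat-G_uG^\flat)\,du-(GG_v^\flat-G_vG^\flat)\,dv .
\]
This form is closed, and $dT=t\eta_0T$ has a solution $T:U\to O(n+1,1)$ for each $t$. The Calapso transform is $[T^{-1}G]$. A Darboux transform with parameter $\mu\ne0$ is $[\chi]$, where $d\chi=\mu\eta_0\chi$, $\chi^\flat\chi=0$, and $\theta=G^\flat\chi$ has no zeros.

We use the square lattice with vertices $\eps(i,j)$, $i+j$ even, and edge vectors $(\pm\eps,\pm\eps)$. Faces are identified with their centers. Let $K\subset U$ be a closed topological disc composed of finitely many squares of a grid parallel to $(1,\pm1)$. Every compact subset of $U$ lies in the interior of such a disc. For small $\eps$, moving the grid lines to the nearest lattice lines turns $K$ into a quad-graph $\G_\eps$. We write
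\[
D_uh=\frac{h(u+\eps,v)-h(u-\eps,v)}{2\eps},\qquad M_uh=\frac{h(u+\eps,v)+h(u-\eps,v)}2,
\]
and similarly $D_v,M_v$. Congruences on $\G_\eps$ \emph{approximate} a map $[H]$ if they have representatives with $X_b=H(b)+O(\eps^2)$ and $Y_w=H(w)^\flat+O(\eps^2)$, uniformly.

\begin{thm}\label{approx}
Fix $g$, $K$ and $J\geq1$. For all small $\eps$ there is a control net $f^\eps$ of an isothermic checkerboard pattern on $\G_\eps$ with the following properties.
\begin{enumerate}
\item[(a)] The error $f^\eps-g$ and its difference quotients $D_u^iD_v^j(f^\eps-g)$, $i+j\le J$, are $O(\eps^2)$. The same holds for a dual of $f^\eps$ and $g^*$.
\item[(b)] A Möbius representation $s^\eps$ of $f^\eps$ approximates $[G]$. Every Calapso or Darboux transform of $g$ is approximated by transforms of $s^\eps$ of the same kind and with the same parameter.
\item[(c)] The rate is optimal. For some $g$, no orthogonal nets satisfy $f^\eps-g=o(\eps^2)$ uniformly.
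\end{enumerate}
\end{thm}

The analytic part is the following lemma, whose proof is given in the Appendix.

\begin{lem}\label{solve}
Let $K'\subset U$ be compact and $J\ge1$. For small $\eps$ there are $P^\eps,Q^\eps,\omega^\eps$ on a fixed neighborhood of $K'$, at $C^J$ distance $O(\eps^2)$ from $P,Q,\omega$, such that $P^\eps\perp Q^\eps$ and, for both signs,
\begin{equation}\label{system}
D_v\big(e^{\pm\omega^\eps}P^\eps\big)=\pm D_u\big(e^{\pm\omega^\eps}Q^\eps\big)\qquad\text{on }K'.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{approx}]
We work on a larger disc and restrict to $\G_\eps$ at the end. Any two points of a coset of $2\eps\Z^2$ near $K$ are then joined by $O(1/\eps)$ horizontal and vertical steps of length $2\eps$ that stay away from the boundary.

(a) At the vertices, \eqref{system} is the closing condition for nets with
\[
D_uf^\eps=e^{\omega^\eps}P^\eps,\quad D_vf^\eps=e^{\omega^\eps}Q^\eps,\quad D_uf^{\eps*}=e^{-\omega^\eps}P^\eps,\quad D_vf^{\eps*}=-e^{-\omega^\eps}Q^\eps
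\]
at the face centers. We let them agree with $g,g^*$ at one black and one white vertex. The estimates for the difference quotients follow from Lemma \ref{solve} and Taylor's formula. Summation gives those for the nets.

Call a face \emph{even} if its black diagonal is horizontal, and \emph{odd} otherwise. Put $\ell=e^{-2\omega^\eps}$. The net $f^\eps$ is orthogonal and satisfies Theorem \ref{equiv}(b), with $\lambda=\ell$ on even and $\lambda=-\ell$ on odd faces. So it is isothermic with weight $k=\Delta\lambda$. The neighbors of a vertex nearly form a square. Thus the Laplace invariants are defined and equal on all faces with interior vertices.

(b) Give one sphere radius zero. Since $D_u\rho=\ip{D_uf^\eps}{M_vf^\eps}$, and similarly for $D_v\rho$, we get $X=F+O(\eps^2)$ and $Y=F^\flat+O(\eps^2)$, together with first difference quotients.

Each vertex $p$ is the midpoint of two even faces. Let $W$ be the increment of $\Lambda$ between them, in the direction of increasing $u$ or $v$. As in the proof of Theorem \ref{calapso}, the corresponding transport is $1+tW$. If $p$ is black, the step is horizontal. Passing through either odd face $p^\pm=p\pm(0,\eps)$ gives
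\[
W=2\eps X_p\Big(D_u\ell(p)\,M_uY(p^\pm)+\big(M_u\ell(p)+\ell(p^\pm)\big)D_uY(p^\pm)\Big).
\]
Average these two expressions. The same computation applies to white $p$, where the step is vertical and $X,Y$ change roles. The result is
\begin{equation}\label{W}
W=4\eps\,GG_u^\flat(p)+O(\eps^3)\ \ (p\text{ black}),\qquad W=4\eps\,G_vG^\flat(p)+O(\eps^3)\ \ (p\text{ white}).
\end{equation}
Since $G^\flat G=G^\flat dG=0$, the matrix $S=(1+tGG^\flat)T$ satisfies
\[
S_u=2t\,GG_u^\flat S,\qquad S_v=2t\,G_vG^\flat S .
\]
Both coefficients have square zero. By the midpoint rule, the propagator of $S$ over one step is therefore $1+tW+O(\eps^3)$. Let $E=S$ on one even face. The discrete Gronwall inequality gives $E=S+O(\eps^2)$ on all even faces.

We evaluate each vertex quantity by averaging over the two even faces at the vertex, which preserves second order accuracy. This yields
\[
X^t=S^{-1}F+O(\eps^2)=T^{-1}F+O(\eps^2),\qquad Y^t=F^\flat S+O(\eps^2)=(T^{-1}F)^\flat+O(\eps^2),
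\]
which is the claim for Calapso transforms.

For a Darboux transform take $t=\mu$ and write $\chi=Tc$ with a constant null vector $c$. Put $\phi=Ec$ and $\psi=c^\flat E^{-1}$, so that $\psi\phi=0$. Up to $O(\eps^2)$ we have, on even faces and at vertices,
\[
\phi=\chi+\mu\theta G,\qquad\psi=\chi^\flat-\mu\theta G^\flat,\qquad x=-\mu e^\omega\theta,\qquad y=\mu e^\omega\theta .
\]
The increment of $\tau$ over a step is $-\mu^2\psi W\phi$. Here $\phi$ and $\psi$ may each be taken on any face at $p$, so we can again average. We have $d\theta=dG^\flat\chi$ because $G^\flat\eta_0=0$. By \eqref{W} the increment is thus $-4\eps\mu^2\theta\theta_u(p)$ or $-4\eps\mu^2\theta\theta_v(p)$, up to $O(\eps^3)$. With the matching initial value we obtain $\tau=-\mu^2\theta^2+O(\eps^2)$ on even faces. Crossing one edge gives $\tau=\mu^2\theta^2+O(\eps)$ on odd faces. So the datum is regular on $\G_\eps$, and
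\[
\hat X=\mu e^\omega\theta\,\chi+O(\eps^2),\qquad\hat Y=-\mu e^\omega\theta\,\chi^\flat+O(\eps^2).
\]

(c) Let $g=(u+iv)^3$ for $u,v>0$, in a plane of $\R^n$. Then $\ip{D_ug}{D_vg}=-12\eps^2uv$. If $g+h$ is orthogonal, then
\[
12\eps^2uv=\ip{D_uh}{D_vg}+\ip{D_ug}{D_vh}+\ip{D_uh}{D_vh}.
\]
Multiply by a nonnegative bump function supported inside $K$ and average over the faces. If $h=o(\eps^2)$, the last term is $o(\eps^2)$. After summation by parts, so are the other two terms on the right. This is a contradiction.
\end{proof}

\subsection{Minimal surfaces}

By \cite{D}, the dual of an isothermic pattern is minimal if the spheres of a Möbius representation of that pattern are orthogonal to the unit sphere.

\begin{cor}\label{minimal}
Let $g:U\to\R^3$ be a nonplanar minimal surface in conformal curvature line parameters, whose Gauß map omits a point. Then there are minimal checkerboard patterns on $\G_\eps$ with control nets $g+O(\eps^2)$.
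\end{cor}

\begin{proof}
Classically, the Gauß map $\nu$ is conformal and $g$ is a constant multiple of a dual of $\nu$. Apply Theorem \ref{approx} with $n=2$ to the stereographic projection of $\nu$ from the omitted point. Let $dZ=\eta_0$ with $Z\in\mathfrak{so}(3,1)$. By \eqref{W} we can take $\Lambda=GG^\flat+Z+O(\eps^2)$ on even faces, and then $\Lambda=-GG^\flat+Z+O(\eps)$ on odd faces.

Regard the circles as spheres orthogonal to a plane in $\R^3$, and map this plane back to the unit sphere by a Möbius transformation. The formulas for $\Lambda$ are Möbius covariant, since the lift $G$ is determined up to sign by $G_u^\flat G_u=1$. They therefore hold with $G,Z,\omega$ belonging to $\nu$. In particular $\lambda=\pm e^{-2\omega}+O(\eps)$ has no zeros. Averaged over two even faces, the vectors \eqref{dual} are $-Z\e$ and $-(Z\e)^\flat$ up to $O(\eps^2)$. The middle coordinates of $-d(Z\e)$ are $e^{-2\omega}(\nu_u\,du-\nu_v\,dv)=d\nu^*$. Scaling and translating the discrete dual finishes the proof.
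\end{proof}

\section{Conclusion}

The closed form $kXY$ governs the transformations of isothermic checkerboard patterns. Its potential contains the dual (Theorem \ref{equiv}), and it defines a pencil of flat connections (Theorem \ref{calapso}). The parallel sections produce all Darboux pairs (Theorem \ref{darboux}), and permutability reduces to Gaussian elimination (Theorems \ref{bianchi} and \ref{commute}). These constructions converge to their classical counterparts at the optimal rate (Theorem \ref{approx}).

The transformation theory allows combinatorial singularities, while the approximation theorem needs isothermic coordinates. Convergence at umbilics where such coordinates break down is not treated here, and neither are period problems on domains that are not simply connected.

\begin{thebibliography}{99}
\bibitem{ADT} N. C. Affolter, F. Dellinger, J. Techter, \emph{K{\oe}nigs binets}, announced in \cite{AT1} and in lecture slides by J. Techter, 2024.
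\bibitem{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.
\bibitem{AT1} N. C. Affolter, J. Techter, \emph{Principal binets}, arXiv:2409.11322.
\bibitem{AT2} N. C. Affolter, J. Techter, \emph{Multi-dimensional consistency of principal binets}, arXiv:2603.02449.
\bibitem{BP} A. Bobenko, U. Pinkall, \emph{Discrete isothermic surfaces}, J. Reine Angew. Math. 475 (1996), 187--208.
\bibitem{BM} U. Bücking, D. Matthes, \emph{Constructing solutions to the Björling problem for isothermic surfaces by structure preserving discretization}, arXiv:1506.07337.
\bibitem{B} F. Burstall, \emph{Notes on transformations in integrable geometry}, arXiv:1511.04216.
\bibitem{D} F. Dellinger, \emph{Discrete isothermic nets based on checkerboard patterns}, Discrete Comput. Geom., doi:10.1007/s00454-023-00558-1, arXiv:2205.01971.
\bibitem{DSM} A. Doliwa, P. M. Santini, M. Ma\~nas, \emph{Transformations of quadrilateral lattices}, J. Math. Phys. 41 (2000), 944--990.
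\bibitem{H} P. Hähner, \emph{A periodic Faddeev-type solution operator}, J. Differential Equations 128 (1996), 300--308.
\bibitem{HJ} U. Hertrich-Jeromin, \emph{Introduction to Möbius differential geometry}, Cambridge University Press, 2003.
\bibitem{HHP} U. Hertrich-Jeromin, T. Hoffmann, U. Pinkall, \emph{A discrete version of the Darboux transform for isothermic surfaces}, arXiv:dg-ga/9611009.
\bibitem{IP} A. Izosimov, P. Pylyavskyy, \emph{The dimer model and dynamical incidence geometry}, arXiv:2512.15499.
\bibitem{KLRR} R. Kenyon, W. Y. Lam, S. Ramassamy, M. Russkikh, \emph{Dimers and circle patterns}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{PJWP} C.-H. Peng, C. Jiang, P. Wonka, H. Pottmann, \emph{Checkerboard patterns with black rectangles}, ACM Trans. Graph. 38 (2019), 171:1--13.
\bibitem{T} J. Techter, \emph{Discrete confocal quadrics and checkerboard incircular nets}, PhD thesis, TU Berlin, 2021.
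\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{solve}}

As in \cite{BM}, we solve the difference equations for functions of continuous variables. Their linearization couples a Cauchy--Riemann equation to transport equations. We invert it with an exponential weight on a torus, adapting an idea of Hähner \cite{H}.

Choose $\beta\in C_c^\infty(U)$ with $\beta=1$ on $K'$. After scaling the coordinates, its support lies in $(-1,1)^2$. All estimates for coefficients refer to a fixed compact neighborhood of this support and include derivatives of any fixed order.

\medskip\noindent\emph{Step 1: the unknowns.}
Since $U$ is contractible, $g$ has a smooth orthonormal normal frame $\nu_1,\dots,\nu_{n-2}$. Let $z=(\sigma,a,b)$, where $\sigma=\sigma_1+i\sigma_2$ is complex and $a,b$ take values in $\R^{n-1}$. Put
\[
\dot P=a_0P+\sigma_2Q+\sum_{j\geq1} a_j\nu_j,\qquad\dot Q=b_0Q-\sigma_2P+\sum_{j\geq1} b_j\nu_j .
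\]
Let $\omega^\eps=\omega+\sigma_1$ and $P^\eps=P+\dot P$, and let $Q^\eps$ be the component of $Q+\dot Q$ orthogonal to $P^\eps$. Then $Q^\eps=Q+\dot Q+O(|z|^2)$.

At a point $p$, multiply \eqref{system} by $e^{\mp\omega(p)}$ and take half the sum and half the difference. With $\varphi=\omega^\eps-\omega(p)$, the system becomes the vanishing at $p$ of
\[
R_1=D_v(\cosh\varphi\,P^\eps)-D_u(\sinh\varphi\,Q^\eps),\qquad R_2=D_u(\cosh\varphi\,Q^\eps)-D_v(\sinh\varphi\,P^\eps).
\]
For $z=0$ both are $O(\eps^2)$ by \eqref{smooth}.

\medskip\noindent\emph{Step 2: the linearization.}
For a smooth coefficient $c$ we have $D_u(cz)=cD_uz+c_uM_uz$, up to shifts of $z$ with coefficients $O(\eps)$, and likewise for $D_v$. Hence the terms of the linearizations that contain difference quotients of $z$ are
\begin{align*}
R_1:&\quad(D_v\sigma_2-D_u\sigma_1)Q+(D_va_0)P+\sum(D_va_j)\nu_j,\\
R_2:&\quad-(D_u\sigma_2+D_v\sigma_1)P+(D_ub_0)Q+\sum(D_ub_j)\nu_j .
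\end{align*}
Up to coefficients $O(\eps)$, the other linear terms that involve $\sigma$ are
\begin{align*}
R_1:&\quad Q_vM_v\sigma_2-Q_uM_u\sigma_1+P(\omega_vM_v\sigma_1+\omega_uM_u\sigma_2),\\
R_2:&\quad-P_uM_u\sigma_2-P_vM_v\sigma_1+Q(\omega_uM_u\sigma_1-\omega_vM_v\sigma_2).
\end{align*}
The first of these two expressions is orthogonal to $Q$, and the second is orthogonal to $P$.

Arrange the equations in three groups: the complex quantity $-\ip{R_1}Q-i\ip{R_2}P$, the components of $R_1$ along $P,\nu_j$, and those of $R_2$ along $Q,\nu_j$. The system now reads
\begin{equation}\label{op}
Lz+Bz+r+\mathcal N(z)=0,\qquad Lz=\big((D_u+iD_v)\sigma,\ D_va,\ D_ub\big).
\end{equation}
Here $r=O(\eps^2)$. The real linear operator $B$ is a sum of the four shifts by $h\in\{(\pm\eps,0),(0,\pm\eps)\}$ with uniformly bounded smooth matrix coefficients. By the orthogonality just noted, its block from $\sigma$ to the first group has coefficients $O(\eps)$. Finally,
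\[
\mathcal N(z)(p)=\eps^{-1}\sum_h \mathcal N_h\big(p,\eps,z(p+h)\big),
\]
where the $\mathcal N_h$ are smooth up to $\eps=0$ and vanish to second order at $z=0$.

\medskip\noindent\emph{Step 3: the linear estimate.}
Let $m=\lfloor\pi/\eps\rfloor$ and $\kappa\in\mathbb N+\frac12$. Write $z=e^{\kappa(u+v)}\xi$, where $\xi$ has period $2m\eps$ in both variables. A subscript $\kappa$ marks a term of \eqref{op} after this substitution and division by the exponential. It suffices to solve
\begin{equation}\label{torus}
L_\kappa\xi+\beta\big(B_\kappa\xi+r_\kappa+\mathcal N_\kappa(\xi)\big)=0
\end{equation}
on the torus, with the second summand extended periodically. We use the Sobolev space $H^{J+2}$. Its embedding and multiplication constants are uniform, since the period tends to $2\pi$.

On the Fourier mode with index $(l_1,l_2)\in\Z^2$, the conjugated operators $D_u,D_v$ act by the factors
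\[
d_j=\eps^{-1}\sinh(\eps\kappa+i\pi l_j/m),\qquad j=1,2 .
\]
We have $|d_j|\ge\eps^{-1}\sinh(\eps\kappa)\geq\kappa$. We claim that $|d_1+id_2|\ge\frac13$ for $\eps<\eps_0(\kappa)$.

Suppose $|d_1+id_2|<1$. As $|\operatorname{Re}d_j|\le2\kappa$, we get $|\operatorname{Im}d_j|\le2\kappa+1$, and hence $|\sin(\pi l_j/m)|\le(2\kappa+1)\eps$. So $l_j$ is congruent modulo $m$ to an integer $l_j'=O(\kappa)$, and $d_j=\pm(\kappa+il_j')+O_\kappa(\eps)$. The real part of $d_1+id_2$ is then within $O_\kappa(\eps)$ of $\Z+\frac12$. This proves the claim.

Thus $L_\kappa^{-1}$ has norm at most $3$ on the first component and at most $1/\kappa$ on the other two. Conjugation multiplies the coefficients of $B$ by $e^{\pm\kappa\eps}\le2$. With respect to the splitting $\xi=(\xi_\sigma,\xi_{ab})$, the blocks of $L_\kappa^{-1}\beta B_\kappa$ therefore have norms at most
\[
C\begin{pmatrix}\eps&1\\1/\kappa&1/\kappa\end{pmatrix},
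\]
where $C$ is independent of $\kappa$ and of $\eps<\eps_0(\kappa)$. For the norm $\|\xi_\sigma\|+\sqrt\kappa\,\|\xi_{ab}\|$, the operator norm is at most $C(\eps+2\kappa^{-1/2})$. Fix $\kappa$ so large that this is below $\frac12$ for small $\eps$. By the Neumann series, $L_\kappa+\beta B_\kappa$ has an inverse that is bounded uniformly in $\eps$.

\medskip\noindent\emph{Step 4: the nonlinear equation.}
The space $H^{J+2}$ is an algebra, and smooth functions act smoothly on it by composition. Hence, near zero,
\[
\|\beta\mathcal N_\kappa(\xi)-\beta\mathcal N_\kappa(\tilde\xi)\|\le C'\eps^{-1}\big(\|\xi\|+\|\tilde\xi\|\big)\|\xi-\tilde\xi\| .
\]
Consider the map
\[
\xi\mapsto-(L_\kappa+\beta B_\kappa)^{-1}\beta\big(r_\kappa+\mathcal N_\kappa(\xi)\big).
\]
Its value at $0$ has norm at most $C''\eps^2$. On the ball of radius $2C''\eps^2$ its Lipschitz constant is $O(\eps)$. For small $\eps$ it is therefore a contraction of this ball, and its fixed point solves \eqref{torus}. Since $H^{J+2}\subset C^J$, we have $z=O(\eps^2)$ in $C^J$ near $K'$. As $\beta=1$ on $K'$, equation \eqref{system} holds there. \qed

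\end{document}
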